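# A maximum-principle proof of the Kobayashi–Hitchin correspondence for the extended Bogomolny equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Mazzeo proved that solutions of the $SU(n+1)$ extended Bogomolny equations on $\Sigma\times(0,\infty)$, with a Nahm pole and knot singularities at $y=0$, correspond bijectively to stable Higgs bundles with an effective line subbundle. We give a short proof for every rank, all knot weights and every metric on $\Sigma$. Existence follows from the scalar barrier $y\log(1+1/y)$. Uniqueness follows by removing point singularities of a subharmonic function. No theory of degenerate elliptic operators is used.

## 1. Introduction

**Previous results.** Gaiotto and Witten [GW] predicted the correspondence. The model knot singularities are due to Witten [Wi] in rank two and to Mikhaylov [Mi] in higher rank. He and Mazzeo treated the $SL(2,\mathbb R)$ case, which reduces to a scalar equation, in [HM1]. They proved the general case in [HM2, Theorem 1.1]. Related problems are treated in [HM3, Di1, Su], and [Di2] builds on the theorem. We know of no other proof of the general case.

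**What is new.** We reprove all of [HM2, Theorem 1.1], with the following replacements.

| Step | In [HM2] | Here |
|---|---|---|
| Approximate solution | Infinite order, using indicial roots and Borel summation | Leading order only |
| Linear theory | Iterated edge parametrices [MW1, MW2] | The ordinary Dirichlet problem on a compact slab |
| Decay at $y=0$ | Morrey estimates | One explicit barrier |
| Derivative estimates | Bando–Siu, Hildebrandt, scale-invariant Morrey spaces, polyhomogeneity | One estimate for functions of small oscillation |
| Uniqueness | Donaldson functional and indicial roots at the knots | A removable singularity argument |

Two observations drive the existence proof. First, an error of size $1/y$ is small enough for the maximum principle, even at the knots. Second, if one varies boundary values while keeping the equation fixed, every sequence of solutions that arises is uniformly Cauchy. Only small-oscillation regularity is then needed.

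We also prove that the correspondence is well defined, starting from the pointwise boundary condition on the fields. Our uniqueness criterion (Proposition 8) assumes no asymptotic model at the knots. The polyhomogeneous expansions obtained in [HM2] from [MW1, MW2] are not part of the theorem, and we neither use nor reprove them.

**Inputs and credit.** We use classical linear elliptic theory [GT] and two facts about Higgs bundles on closed surfaces, both also used in [HM2]: the Hitchin–Simpson theorem (§2.1) and the description of the Hitchin component (§6). No result of [HM1, HM2, MW1, MW2] is used.

The trace inequality in Lemma 2 is due to Donaldson and Simpson [Do1, Si1]. Lemma 3 is a classical estimate of Heinz type. Lemma 5 is a variant of Donaldson's Dirichlet theorem [Do2]. Exhaustion controlled by a scalar Poisson equation appears in [NR]; see also the introduction of [Mo]. Barriers and a subharmonic distance are used in rank two in [HM1]. The local normal form of the Higgs field follows [GW, HM2]. We prove each of these in the form we need.

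## 2. Setting and statement

### 2.1 The equations

Let $\Sigma$ be a closed Riemann surface of genus at least $2$, with metric $\lambda^2|dz|^2$ in a local coordinate $z=x_2+ix_3$. (In lower genus both sides of the correspondence are empty.) Put
$$N=n+1\ge2,\qquad B_j=j(N-j),\qquad \Delta=4\lambda^{-2}\partial_z\partial_{\bar z}+\partial_y^2 .$$

The unknowns on $\Sigma\times(0,\infty)$ are an $SU(N)$ connection $A$ and skew-Hermitian trace-free fields $\phi=\phi_2dx_2+\phi_3dx_3$ and $\phi_1$. The extended Bogomolny equations are
$$F_A-\phi\wedge\phi=\star d_A\phi_1,\qquad d_A\phi+\star[\phi,\phi_1]=0,\qquad d_A^\star\phi=0 .$$
Following [Wi, GW], set
$$D_1=\nabla_2+i\nabla_3,\qquad D_2=\phi_2-i\phi_3,\qquad D_3=\nabla_y-i\phi_1,$$
and define $D_1',D_2',D_3'$ by replacing $i$ with $-i$. With $c_1=c_2=\lambda^{-2}$ and $c_3=1$, the equations become
$$[D_i,D_j]=0,\qquad \Omega:=-\sum_i c_i[D_i,D_i']=0 .$$

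Parallel transport by $D_3$ identifies the bundle with the pullback of an $SL(N,\mathbb C)$ Higgs bundle $(\mathcal E,\varphi=\Phi\,dz)$ on $\Sigma$. The Hermitian metric becomes a $y$-dependent metric $H$ on $\mathcal E$. Metrics and frames on $\mathcal E$ will always have determinant one. In a $y$-independent holomorphic frame,
$$(D_i)=(2\partial_{\bar z},\ \Phi,\ \partial_y),\qquad (D_i')=(2\partial_z+2H^{-1}\partial_zH,\ -\Phi^*,\ \partial_y+H^{-1}\partial_yH),$$
where $\Phi^*=H^{-1}\Phi^\dagger H$. Thus $H^{-1}\partial_yH=2i\phi_1$, and
$$\Omega(H)=-4\lambda^{-2}\partial_{\bar z}(H^{-1}\partial_zH)-\partial_y(H^{-1}\partial_yH)+\lambda^{-2}[\Phi,\Phi^*].\tag{1}$$
This endomorphism is trace-free and $H$-self-adjoint. We can rewrite (1) as
$$\Delta H=4\lambda^{-2}(\partial_{\bar z}H)H^{-1}\partial_zH+(\partial_yH)H^{-1}\partial_yH+\lambda^{-2}H[\Phi,\Phi^*]-H\Omega(H).\tag{2}$$
Conversely, a metric with $\Omega(H)=0$ defines fields that solve the equations. We call such a metric a *solution* too.

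The Higgs bundle is *stable* if every proper nonzero $\Phi$-invariant subbundle has negative degree.

**Hitchin–Simpson theorem** [Hi1, Si1, Si2]. *A stable $SL(N,\mathbb C)$ Higgs bundle has a $y$-independent solution $H_\infty$. The associated connection $A_\infty+i\phi_\infty$ on $\Sigma$ is flat and irreducible.*

### 2.2 The boundary conditions

For $\mathbf r\in\mathbb Z_{\ge0}^n$ let $\Phi_{\mathbf r}=\sum_j z^{r_j}E_{j,j+1}$, where the $E_{jk}$ are the elementary matrices. Let $R=(|z|^2+y^2)^{1/2}$. The following lemma is proved in the Appendix.

**Lemma 1.** *The Witten–Mikhaylov model solution for $\Phi_{\mathbf r}$ on flat $\mathbb C\times(0,\infty)$ has the form*
$$H_{\mathbf r}=\operatorname{diag}\big(y^{2j-N-1}P_j(z,y)\big)_{j=1}^N .$$
*The $P_j$ are positive, smooth and homogeneous on $(\mathbb C\times[0,\infty))\setminus\{0\}$. They satisfy $\deg P_{j+1}-\deg P_j=2r_j$, and $|z|^{2r_j}P_j/P_{j+1}=B_j$ on $y=0$. If $\mathbf r=0$, they are constant.*

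Given a small coordinate disc $U$ centred at $p\in\Sigma$, put
$$g=\operatorname{diag}(g_1,\dots,g_N)=H_{\mathbf r}\big(z,\,y/\lambda(z)\big)^{1/2}.$$
By Lemma 1, on $U\times(0,1]$,
$$g_{j+1}/g_j\asymp yR^{r_j},\qquad |\nabla\log g_j|\le C/y,\qquad |g\Phi_{\mathbf r}g^{-1}|\le C/y.\tag{3}$$

A solution is a *generalized Nahm pole solution* if it satisfies the following two conditions.

**(B0)** There are weights $\mathbf r(p)\in\mathbb Z^n_{\geq 0}$, zero except at finitely many points called *knots*, with the following property. For each $p\in\Sigma$ there are $\epsilon>0$ and a unitary frame over some $U\times(0,y_0]$ in which, for $\mathbf r=\mathbf r(p)$,
$$(D_1,D_2,D_3)=g\circ(2\partial_{\bar z},\ \Phi_{\mathbf r},\ \partial_y)\circ g^{-1}+O(y^{\epsilon-1}).\tag{4}$$

**(B∞)** In some gauge, $(A,\phi,\phi_1)\to(A_\infty,\phi_\infty,0)$ uniformly as $y\to\infty$, where $A_\infty+i\phi_\infty$ is an irreducible flat connection on $\Sigma$.

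These are the conditions of [HM2, §3]. For $\mathbf r=0$, (4) is the Nahm pole condition: up to $O(y^{\epsilon-1})$,
$$A=0,\qquad D_2=\frac\lambda y\sum_j\sqrt{B_j}\,E_{j,j+1},\qquad \phi_1=\frac i{2y}\operatorname{diag}(n,n-2,\dots,-n).$$
At a knot, the error in [HM2] is written $O((R\psi)^{\epsilon-1})$ with $y=R\sin\psi$, which is the same bound.

The factor $\lambda$ is suppressed in [HM2]. One may instead normalize $\lambda(p)=1$ and use the flat model, reading its Higgs field in an orthonormal coframe. This changes (4) only by $O(1)$, because $\log P_j(z,y/\lambda)-\log P_j(z,y)$ is $O(y)$ with bounded gradient.

### 2.3 The holomorphic data

An *effective triple* $(\mathcal E,\varphi,L)$ is a stable Higgs bundle with a holomorphic line subbundle $L$ such that $v\wedge\Phi v\wedge\dots\wedge\Phi^nv\not\equiv0$ for a local generator $v$ of $L$.

Let $F_k$ be the rank $k$ subbundle generically spanned by $v,\dots,\Phi^{k-1}v$. A *flag frame* is a local holomorphic frame $e_1,\dots,e_N$ whose last $k$ vectors span $F_k$ for every $k$. Since $\Phi F_k\subset F_{k+1}$, in a flag frame
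$$\Phi=\sum_j a_jE_{j,j+1}+b,\qquad a_j\not\equiv0,\tag{5}$$
where $b$ is lower triangular, diagonal included. The *weights* of the triple are $r_j(p)=\operatorname{ord}_pa_j$.

In [HM2, §4.2] the divisor is encoded by the vanishing orders $Z_k$ of $v\wedge\dots\wedge\Phi^kv$. These carry the same information, since $Z_k-Z_{k-1}=r_n+\dots+r_{N-k}$. In particular, the effectivity inequalities $Z_k\ge Z_{k-1}$ hold whenever the $Z_k$ are defined. The exponents in the model are the $r_j$, as in [HM2, §7.2].

**Theorem.** *Gauge classes of generalized Nahm pole solutions correspond bijectively to isomorphism classes of effective triples. More precisely:*

**(a)** *Each such solution determines an effective triple with the same weights. Away from the knots, $L$ consists of the vectors whose $H$-norm is $O(y^{n/2})$ as $y\to0$.*

**(b)** *Each effective triple arises from such a solution. The error in (4) is $O(|\log y|)$, and the convergence in (B∞) is exponential, with all derivatives.*

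**(c)** *Two such solutions with isomorphic triples are unitarily gauge equivalent.*

**(d)** *The solutions without knots correspond to the Hitchin component, with one copy for each choice of $N$-th root $L$ of $K_\Sigma^{nN/2}$.*

The finite choice in (d) is left implicit in [HM2], where $L$ is written $K^{n/2}$.

## 3. Analytic tools

For two metrics $H,K$, let
$$d(H,K)=\sup_{v\ne0}\Big|\log\frac{|v|_H^2}{|v|_K^2}\Big|=\|\log(K^{-1}H)\|.$$
This is a complete distance on the metrics of each fibre. Here $\|\cdot\|$ is the largest absolute value of an eigenvalue. The operators $D_i,D_i'$ act on endomorphisms by commutator.

**Lemma 2 (comparison).** *In the sense of distributions,*
$$\Delta\, d(H,K)\ge-\|\Omega(H)\|-\|\Omega(K)\|.$$

*Proof.* Write $H=Kh$, and let $D_i'$ belong to $K$. The corresponding operators for $H$ are $D_i'+h^{-1}D_i'h$, so
$$\Omega(H)=\Omega(K)-\sum c_iD_i(h^{-1}D_i'h).\tag{6}$$
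Multiply by $h$, take the trace, and use $D_i'h=(D_ih)^{*_K}$. This gives
$$\Delta\operatorname{tr}h=\sum c_i\,|(D_ih)h^{-1/2}|_K^2+\operatorname{tr}\big(h\,\Omega(K)-h\,\Omega(H)\big).\tag{7}$$
By Cauchy–Schwarz, the sum is at least
$$\sum c_i|\operatorname{tr}D_ih|^2/\operatorname{tr}h=|\nabla\operatorname{tr}h|^2/\operatorname{tr}h.$$
Since $h$ is positive and self-adjoint for both metrics, it follows that
$$\Delta\log\operatorname{tr}h\ge-\|\Omega(H)\|-\|\Omega(K)\|.$$

Apply this inequality to the induced metrics on $\operatorname{Sym}^k(\mathcal E\oplus\mathcal E^*)$. There $\Omega$ acts as a derivation, so its norm is at most $k\|\Omega\|$. The trace of the induced $h$ lies between $e^{kd}$ and $(k+1)^{2N}e^{kd}$. Divide by $k$ and let $k\to\infty$. ∎

**Lemma 3 (small oscillation).** *Fix a chart and $\Lambda>0$. There are $\delta_0,C>0$ with the following property. Suppose $v$ is a matrix-valued $C^{1,1}$ function on a closed coordinate ball of radius $\rho\le1$, and*
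$$|v|\le\delta\le\delta_0,\qquad |\Delta v|\le\Lambda\big(|\nabla v|^2+\rho^{-1}|\nabla v|+\rho^{-2}\delta\big).$$
*Then $|\nabla v|\le C\delta/\rho$ at the centre.*

*Proof.* Rescale to the unit ball. Let $m=\max(1-|x|)|\nabla v(x)|$, attained at $x$. For $0<\theta\le\frac12$, we have $|\nabla v|\le 2m/(1-|x|)$ on the ball of radius $a=\theta(1-|x|)$ about $x$. The linear interior estimate on that ball,
$$|\nabla v(x)|\le C(a^{-1}\sup|v|+a\sup|\Delta v|),$$
gives
$$m\le C_1\big(\delta/\theta+\theta(m^2+m+\delta)\big)$$
for some $C_1\ge1$. Either $m\le4C_1\delta$, or we may take $\theta=2C_1\delta/m$ and obtain $m\le m/2+2C_1^2\delta(m+2)$. With $\delta_0=1/(8C_1^2)$, both cases give $m\le16C_1^2\delta$. ∎

**Corollary 4.** *A sequence of solutions that is locally uniformly Cauchy for $d$ converges smoothly on compact sets to a solution. On a slab $\Sigma\times[a,b]$, a uniformly Cauchy sequence converges smoothly up to the boundary if its boundary values converge smoothly.*

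*Proof.* In a local frame, the matrices $H_k$ are equicontinuous and $H_k^{\pm1}$ are bounded. By (2), $|\Delta H_k|\le\Lambda(|\nabla H_k|^2+1)$. Apply Lemma 3 to $H_k-H_k(x)$ with $\delta=\delta_0$, on a ball about $x$ whose radius is small and independent of $k$. This bounds $\nabla H_k$.

Near a boundary face, first subtract from $H_k$ its boundary value, extended independently of $y$, and then reflect oddly across the face. The resulting functions are $C^{1,1}$, are equicontinuous, and satisfy an inequality of the same form. So the same argument applies.

Now $\Delta H_k$ is bounded. The $W^{2,p}$ and Schauder estimates for (2) bound all derivatives. ∎

**Lemma 5 (Dirichlet problem).** *If $(\mathcal E,\varphi)$ is stable, every smooth metric over the boundary of $M=\Sigma\times[a,b]$ extends to a solution on $M$.*

*Proof.* Write the boundary metric as $H_\infty e^{s_0}$. Let $I$ be the set of $t\in[0,1]$ for which $H_\infty e^{ts_0}$ extends to a smooth solution $H_t$. Since $H_\infty$ is a solution, $0\in I$.

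By Lemma 2 and the maximum principle, $d(H_t,H_{t'})\le|t-t'|\sup\|s_0\|$. So $I$ is closed by Corollary 4.

For openness, let $H$ be a solution and consider the map
$$s\longmapsto\big(e^{s/2}\,\Omega(He^s)\,e^{-s/2},\ s|_{\partial M}\big)$$
on trace-free $H$-self-adjoint endomorphisms, from $C^{2,\alpha}(M)$ to $C^{\alpha}(M)\times C^{2,\alpha}(\partial M)$. By (6), its derivative at $0$ is the Dirichlet problem for $\mathcal L=-\sum c_iD_iD_i'$. This problem has index zero, because $\mathcal L$ has principal part $-\Delta$.

If $\mathcal Ls=0$ and $s|_{\partial M}=0$, then
$$0=\int_M\operatorname{tr}(s\,\mathcal Ls)=\int_M\sum c_i|D_is|^2.$$
Hence $\partial_ys=0$, and so $s=0$. The inverse function theorem and Schauder regularity show that $I$ is open. ∎

We also need a Poincaré inequality. If $A_\infty+i\phi_\infty$ is irreducible, its operators $D_1,D_2$ satisfy
$$\int_\Sigma|\xi|^2\le C\int_\Sigma\lambda^{-2}\big(|D_1\xi|^2+|D_2\xi|^2\big)\quad\text{for trace-free Hermitian }\xi.\tag{8}$$
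Indeed, the integrand on the right equals $|d_{A_\infty}\xi|^2+|[\phi_\infty,\xi]|^2$. By irreducibility it vanishes identically only for $\xi=0$. Rellich compactness then gives (8).

## 4. Existence: proof of (b)

Fix an effective triple. For each $p\in\Sigma$, choose a small coordinate disc $U_p$ centred at $p$ whose closure contains no knot other than possibly $p$. Rescale a flag frame by nonvanishing holomorphic functions so that $a_j=z^{r_j(p)}$ in (5). In this frame, define the metric $H_p=g^2$.

### 4.1 An approximate solution

**Lemma 6.** *We have $\|\Omega(H_p)\|\le C/y$ on $U_p\times(0,1]$. Moreover, there is a smooth metric $H_{\rm app}$ on $\Sigma\times(0,\infty)$ such that*

- *$\|\Omega(H_{\rm app})\|\le C/y$;*
- *$H_{\rm app}=H_\infty$ for $y\ge2$;*
- *$d(H_{\rm app},H_p)=O(y)$ near $(p,0)$, for every $p$.*

*Proof. The local estimate.* Since $H_p$ is diagonal,
$$\Omega(H_p)=-\Delta\log H_p+\lambda^{-2}[\Phi,\Phi^*].$$
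By (3), $|b|_{H_p}\le C$ and $|\Phi_{\mathbf r}|_{H_p}\le C/y$. So replacing $\Phi$ by $\Phi_{\mathbf r}$ changes $\Omega(H_p)$ by $O(1/y)$.

In the variables $(z,t)$ with $t=y/\lambda$, the derivative $\partial_y$ becomes $\lambda^{-1}\partial_t$, and $\partial_z$ becomes $\partial_z-(\partial_z\log\lambda)\,t\partial_t$. The terms without derivatives of $\lambda$ cancel by the model equation. The other terms are bounded multiples of $F$, $t\partial_tF$, $\partial_zF$ and $\partial_{\bar z}F$, where $F=t\partial_t\log H_{\mathbf r}(z,t)$. By Lemma 1, $F$ is smooth and homogeneous of degree zero on the punctured closed half-space. These terms are therefore $O(1/R)$, hence $O(1/y)$.

*Gluing.* Put $W=\operatorname{diag}(j-\frac{N+1}2)$ and $Y=y^W$. Over an open set without knots, call a metric *adapted* if in a flag frame it equals $YGY$, where $G$ is smooth and positive up to $y=0$, and
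$$G|_{y=0}\text{ is diagonal},\qquad |a_j|^2\,G_{jj}/G_{j+1,j+1}=\lambda^2B_j\quad\text{at }y=0.$$
Together with $\det G=1$, these conditions determine $G|_{y=0}$.

A change of flag frame $S$ is lower triangular. So $YSY^{-1}$ is smooth up to $y=0$, where it equals the diagonal part of $S$. Thus $G_{jj}|_{y=0}$ is multiplied by $|S_{jj}|^2$, while $a_j$ is multiplied by $S_{j+1,j+1}/S_{jj}$. Hence the definition does not depend on the frame. It does not depend on the coordinate either, since $|a_j|/\lambda$ does not.

It follows that any two adapted metrics are at distance $O(y)$. It also follows that a partition-of-unity combination of adapted metrics, rescaled to determinant one, is adapted.

For an adapted metric $H$, put
$$Z=W+G^{-1}WG+yG^{-1}\partial_yG,\qquad \Psi=yY\Phi Y^{-1}.$$
Both are smooth up to $y=0$, with boundary values $2W$ and $\sum a_jE_{j,j+1}$. By (1),
$$y^2\,Y\Omega(H)Y^{-1}=Z-y\partial_yZ+[W,Z]+\lambda^{-2}[\Psi,G^{-1}\Psi^\dagger G]-4\lambda^{-2}y^2\partial_{\bar z}(G^{-1}\partial_zG).$$
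The right side is smooth up to $y=0$, where it equals $2W+\operatorname{diag}(B_j-B_{j-1})=0$. Thus $\|\Omega(H)\|=O(1/y)$, locally uniformly.

By Lemma 1, each $H_p$ is adapted away from the knots. Combine finitely many $H_p$ with a partition of unity on $\Sigma$ and normalize the determinant. The result equals $H_p$ near each knot $p$ and is adapted away from the knots. Finally, interpolate to $H_\infty$ over $1\le y\le2$. ∎

### 4.2 The exact solution

Let $w(y)=y\log(1+1/y)$. Then
$$0<w<1,\qquad \Delta w=-\frac1{y(1+y)^2}.$$
Since $\Omega(H_{\rm app})=0$ for $y\ge2$, Lemma 6 gives $\|\Omega(H_{\rm app})\|\le-C_0\Delta w$ for some $C_0$.

By Lemma 5, there is a solution $H^{(k)}$ on $M_k=\Sigma\times[1/k,k]$ that equals $H_{\rm app}$ on $\partial M_k$. By Lemma 2, the function $d(H^{(k)},H_{\rm app})-C_0w$ is subharmonic. It is negative on $\partial M_k$, and hence on $M_k$.

For $l\ge k$, the function $d(H^{(k)},H^{(l)})$ is subharmonic on $M_k$, and by the previous bound it is at most $C_0w$ on $\partial M_k$. Comparison with an affine function of $y$ gives
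$$d(H^{(k)},H^{(l)})\le C_0\big(w(1/k)+y/k\big).$$
By Corollary 4, the $H^{(k)}$ converge to a solution $H$ on $\Sigma\times(0,\infty)$, and
$$d(H,H_{\rm app})\le C_0w.\tag{9}$$

### 4.3 The condition at $y=0$

By (9) and Lemma 6, $d(H,H_p)\le Cw$ near $(p,0)$. Take a point $x$ near $(p,0)$, at height $2\rho$. Work on the ball of radius $\rho$ about $x$, and change frame by the constant matrix $g(x)^{-1}$. By (3) and Lemma 6, in this frame
$$H_p^{\pm1}=O(1),\qquad \nabla H_p,\ \Phi,\ \Omega(H_p)=O(1/\rho),\qquad v:=H-H_p=O(w(\rho)).$$
Subtracting the equations (2) for $H$ and $H_p$ gives
$$|\Delta v|\le C\big(|\nabla v|^2+\rho^{-1}|\nabla v|+\rho^{-2}|v|+\rho^{-1}\big).$$
For small $\rho$ we have $\rho\le w(\rho)$, and Lemma 3 applies with $\delta=Cw(\rho)$. Returning to the flag frame, we find that $\hat H=g^{-1}Hg^{-1}$ satisfies
$$|\hat H-I|+y|\nabla\hat H|\le Cw(y).\tag{10}$$
This is the metric form of the boundary condition in [HM2, §3].

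In the unitary gauge given by $\hat H^{1/2}g$, the operators are $\hat H^{1/2}(gD_ig^{-1})\hat H^{-1/2}$. The $gD_ig^{-1}$ are the model operators, apart from the bounded term $gbg^{-1}$, and their coefficients are $O(1/y)$. So (10) gives (4), with error $O(w/y)=O(|\log y|)$.

Away from the knots, $H$ is comparable to $Y^2$. So the vectors of norm $O(y^{n/2})$ are exactly those of $L$.

### 4.4 The condition at infinity

For $y\ge2$, write $H=H_\infty h$. Let $u=\operatorname{tr}h-N$, and let $h^\circ$ be the trace-free part of $h$. The eigenvalues $e^{s_j}$ of $h$ satisfy $\sum s_j=0$, and $|s_j|\le C_0$ by (9). Therefore
$$u\asymp\sum s_j^2\asymp|h-I|^2\asymp|h^\circ|^2 .$$

By (7) and (8), the bounded function $m(y)=\int_\Sigma u$ satisfies $m''\ge\kappa^2m$ for some $\kappa>0$. Comparing with $m(2)e^{-\kappa(y-2)}+\eta e^{\kappa y}$ and letting $\eta\downarrow0$ gives $m\le Ce^{-\kappa y}$.

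By (7), $u$ is subharmonic, so the mean value inequality gives $u\le Ce^{-\kappa y}$. Thus $H-H_\infty$ decays exponentially. So does its gradient, by (2) and Lemma 3 on balls of fixed radius. Linear elliptic estimates give the same for all higher derivatives. Hence (B∞) holds in the gauge $h^{1/2}$, and (b) is proved. ∎

## 5. The triple of a solution

Let $H$ be any generalized Nahm pole solution, with Higgs bundle $(\mathcal E,\varphi)$.

**Stability.** Let $V\subset\mathcal E$ be a proper nonzero invariant subbundle, with $H$-orthogonal projection $\Pi$. The operators of $H|_V$ are $D_i$ and $\Pi D_i'$. Taking commutators and using $\Omega(H)=0$ gives the Chern–Weil identity
$$-\Delta\log\det(H|_V)=\operatorname{tr}\Omega(H|_V)=-\sum c_i|D_i\Pi|^2.$$
Integrate over $\Sigma\times[T,T+1]$. Since $\partial_y\log\det(H|_V)=\operatorname{tr}(2i\phi_1\Pi)\to0$, we get
$$4\pi\deg V=-\int_{\Sigma\times[T,T+1]}\sum c_i|D_i\Pi|^2+o(1)\qquad(T\to\infty).$$
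By (B∞), replacing $D_1,D_2$ by their limits changes $D_1\Pi$ and $D_2\Pi$ by $o(1)$. The trace-free part of $\Pi$ has constant nonzero norm. So (8) bounds the integral below by a positive constant, and $\deg V<0$.

**Lemma 7.** *There is a holomorphic line subbundle $L\subset\mathcal E$ whose fibres away from the knots consist of the vectors of norm $O(y^{n/2})$.*

*Let $v$ generate $L$ near a point that is not a knot, and put $\beta_k=(B_nB_{n-1}\cdots B_{N-k})^{1/2}$, with $\beta_0=1$. Then the $H$-Gram matrix of*
$$\beta_k^{-1}(y\Phi/\lambda)^kv,\qquad k=0,\dots,n,\tag{11}$$
*is a positive scalar function times $I+O(y^\epsilon)$. In particular, $(\mathcal E,\varphi,L)$ is an effective triple.*

*Proof.* Fix any $p$, possibly a knot. Let $f_1,\dots,f_N$ be the unitary frame in (4), and write $|\cdot|_y$ for the norm at height $y$.

The coordinates of a fixed vector $\xi\in\mathcal E_z$ in this frame satisfy
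$$\partial_y\xi=\big(\partial_y\log g+O(y^{\epsilon-1})\big)\xi .$$
Without the error term, the propagator from $t$ to $y\geq t$ is $g(y)g(t)^{-1}$. By (3), $g_j(y)/g_j(t)\le Cg_k(y)/g_k(t)$ for $j\le k$. The error term is integrable in $y$. So variation of constants and Gronwall's inequality, applied on $\mathcal E$ and on $\Lambda^2\mathcal E$, give
$$|\xi|_y\le C\frac{g_N(y)}{g_N(t)}|\xi|_t,\qquad |\omega|_y\le C\frac{(g_Ng_{N-1})(y)}{(g_Ng_{N-1})(t)}|\omega|_t\tag{12}$$
for $t\le y\le y_0$, $\xi\in\mathcal E_z$ and $\omega\in\Lambda^2\mathcal E_z$. The constants are uniform in $z$.

Regard $v_t=(g_Nf_N)(\cdot,t)$ as a section of $\mathcal E|_U$. The model operators for $D_1$ and $D_3$ annihilate $g_Nf_N$. Hence (4) gives
$$|\partial_tv_t|_t+|\partial_{\bar z}v_t|_t\le Cg_N(t)\,t^{\epsilon-1}.$$
By (12), $|\partial_tv_t|_y\le Cg_N(y)t^{\epsilon-1}$. So $v_t$ converges uniformly as $t\to0$ to a continuous section $v$, and
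$$v=g_N\big(f_N+O(y^\epsilon)\big)\quad\text{in the norm }|\cdot|_y.\tag{13}$$
In particular, $v$ is nowhere zero.

The second inequality in (12) gives
$$|v_t\wedge\partial_{\bar z}v_t|_{y_0}\le C\,\frac{g_N(t)}{g_{N-1}(t)}\,t^{\epsilon-1}\le Ct^\epsilon .$$
Thus, in affine charts of $\mathbb P(\mathcal E)$, the maps $[v_t]$ converge uniformly and their $\bar\partial$-derivatives tend to zero. By Weyl's lemma, $v$ spans a holomorphic line subbundle over $U$.

If $p$ is not a knot, then (4) and (13) give
$$\beta_k^{-1}(y\Phi/\lambda)^kv=g_N\big(f_{N-k}+O(y^\epsilon)\big).$$
This proves the statement about the Gram matrix. That statement is unaffected by rescaling $v$, or by changing the coordinate, which multiplies $\Phi/\lambda$ by a phase.

It also shows that the $\Phi^kv$ form an asymptotically orthogonal basis with norms $\asymp y^{n/2-k}$. So $v$ spans the line of vectors of norm $O(y^{n/2})$.

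If $p$ is a knot, (13) still gives $|v|_y=O(y^{n/2})$ at each $z\ne0$. The local line bundles therefore agree off a finite set, and they patch by continuity. ∎

## 6. Uniqueness and the end of the proof

**Proposition 8.** *Let $H,\tilde H$ be solutions on the same Higgs bundle. Suppose that, for both, $|\phi_1|=O(1/y)$ as $y\to0$ and $|\phi_1|\to0$ as $y\to\infty$, uniformly on $\Sigma$. Suppose also that $d(H,\tilde H)\to0$ as $y\to0$, locally uniformly off a finite set $S\subset\Sigma$. Then $H=\tilde H$.*

*Proof.* Let $u=d(H,\tilde H)$, which is subharmonic by Lemma 2. Integrating $H^{-1}\partial_yH=2i\phi_1$ from height $1$, for each metric, gives
$$u\le C(1+|\log y|)\quad(y\le1),\qquad u=o(y)\quad(y\to\infty).$$

Extend $u$ by zero to $y\le0$. The extension is subharmonic on $(\Sigma\times\mathbb R)\setminus(S\times\{0\})$, because there it is the uniform limit of the subharmonic functions $\max(u-\eta,0)$ as $\eta\downarrow0$.

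Choose cutoffs $0\le\chi_\rho\le1$ that vanish within distance $\rho$ of $S\times\{0\}$, equal $1$ beyond distance $2\rho$, and satisfy $|\nabla^k\chi_\rho|\le C\rho^{-k}$ for $k\le2$. The integral of $u$ over these balls of radius $2\rho$ is $O(\rho^3|\log\rho|)$. So for every nonnegative $\zeta\in C_c^\infty(\mathbb R)$,
$$0\le\int u\,\Delta\big(\chi_\rho\,\zeta(y)\big)=\int u\,\chi_\rho\,\zeta''+O(\rho|\log\rho|).$$

Letting $\rho\to0$ shows that $m(y)=\int_\Sigma u$ agrees almost everywhere with a convex function on $\mathbb R$. This function is nonnegative, vanishes for $y<0$, and is $o(y)$ at infinity. It is therefore zero, and so $u=0$. ∎

**Proof of (c).** Rescale an isomorphism of the triples by a constant so that it preserves the determinant. We then have two solutions $H,\tilde H$ on one Higgs bundle, with the same $L$. Let $S$ be the union of their knot sets.

Off $S$, Lemma 7 shows that the same frame (11) has Gram matrix a scalar times $I+O(y^\epsilon)$ for both metrics. Since $\det H=\det\tilde H$, the ratio of the two scalars is $1+O(y^\epsilon)$. Thus $d(H,\tilde H)\to0$ locally uniformly off $S$.

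The bounds on $\phi_1$ follow from (3), (4) and (B∞). By Proposition 8, $H=\tilde H$. So the isomorphism is unitary and intertwines the $D_i$, which means that it is a gauge equivalence. ∎

**Proof of (a).** By §5, only the equality of the weights remains. Part (b) gives a solution with the same triple, whose weights are those of the triple. The proof of (c) did not assume equal weights, so the two solutions are gauge equivalent.

The weights of a solution are gauge invariant. Indeed, by Lemma 1 and (4), the ordered eigenvalues of $iy\phi_1(p,y)$ converge as $y\to0$, and the consecutive gaps between their limits are $r_j(p)+1$. ∎

**Proof of (d).** A triple has no knots exactly when the map
$$\bigoplus_{k=0}^n\varphi^k:\ \bigoplus_{k=0}^nL\otimes K_\Sigma^{-k}\longrightarrow\mathcal E$$
is an isomorphism. In that case $L^N\cong K_\Sigma^{nN/2}$ and $\varphi$ is a companion matrix. So the triple is determined by the isomorphism class of $L$ and the characteristic polynomial of $\varphi$.

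The Hitchin component consists of the Higgs bundles $K_\Sigma^{-n/2}\oplus\dots\oplus K_\Sigma^{n/2}$ whose Higgs field has superdiagonal $(\sqrt{B_j})$, last row $(q_N,\dots,q_2,0)$ with $q_k\in H^0(K_\Sigma^k)$, and all other entries zero. These are stable, and each trace-free characteristic polynomial occurs exactly once [Hi2].

With $L$ the last summand, they are triples without knots. Hence the triples without knots are exactly these and their twists by line bundles with trivial $N$-th power. Finally, $\mathcal E$ determines the subbundle $L$, because the other summands have smaller degree. ∎

## Appendix. Proof of Lemma 1

We construct the model using the classical expression of Toda solutions as minors; compare [Ko, Mi].

Define $\nu_1>\dots>\nu_N$ by $\sum\nu_j=0$ and $\nu_j-\nu_{j+1}=2(r_j+1)$. Put
$$d_j=\nu_1+\dots+\nu_j,\qquad J=\operatorname{diag}(\nu_j)+\sum E_{j,j+1}.$$
Let $T_j(\sigma)$ be the minor of $e^{\sigma J}$ on the first $j$ rows and the last $j$ columns. Thus $T_0=T_N=1$.

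*The Toda equation.* Fix $1\le j\le n$ and write $T=T_j$. Let $T^r$ be the minor with row $j$ replaced by row $j+1$. Let $T^c$ be the minor with column $N-j+1$ replaced by column $N-j$. Let $T^{rc}$ have both replacements.

Differentiating $e^{\sigma J}$ as $Je^{\sigma J}$ and as $e^{\sigma J}J$ gives
$$T'=d_jT+T^r=-d_{N-j}T+T^c,\qquad (T^r)'=-d_{N-j}T^r+T^{rc}.$$
Hence
$$T_jT_j''-(T_j')^2=TT^{rc}-T^rT^c=-T_{j-1}T_{j+1}.\tag{14}$$
The last step is the Desnanot–Jacobi identity for the upper right block of size $j+1$.

*Positivity.* On $\Lambda^j\mathbb C^N$, the off-diagonal entries of $J$ are $0$ or $1$, and each nonzero one lowers one index by one. It takes exactly $B_j$ such steps to pass from $e_{N-j+1}\wedge\dots\wedge e_N$ to $e_1\wedge\dots\wedge e_j$.

Add a scalar to $J$ to make all entries nonnegative, and expand the exponential. This shows that, for $\sigma>0$, all minors of $e^{\sigma J}$ are nonnegative and $T_j>0$. It also shows that $T_j$ vanishes at $\sigma=0$ to order exactly $B_j$.

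The matrix $J$ is diagonalizable, and its eigenvalues on $\Lambda^j\mathbb C^N$ lie in $d_j-2\mathbb Z_{\ge0}$. Therefore
$$e^{-d_j\sigma}T_j=(1-q)^{B_j}Q_j(q),\qquad q=e^{-2\sigma},$$
for a polynomial $Q_j$ that is positive on $(0,1]$. The left side has $\sigma$-derivative $e^{-d_j\sigma}T^r\ge0$, so $Q_j(0)>0$ as well. If $\mathbf r=0$, then $d_j=B_j$ and the lowest eigenvalue is $-B_j$, so $Q_j$ is constant.

*The metric.* Put $\sigma=\log\big((R+y)/|z|\big)$ and
$$\tau_j=|z|^{d_j}T_j(\sigma)=(2y)^{B_j}(R+y)^{d_j-B_j}\,Q_j\!\Big(\frac{R-y}{R+y}\Big),\qquad \tau_0=\tau_N=1.$$
Then $\tau_j/y^{B_j}$ is positive, smooth and homogeneous of degree $d_j-B_j$ on the punctured closed half-space.

For $z\ne0$, both $\sigma$ and $\log|z|$ are harmonic, and $|\nabla\sigma|=1/|z|$. So (14) becomes
$$\Delta\log\tau_j=-|z|^{2r_j}\,\tau_{j-1}\tau_{j+1}/\tau_j^2.\tag{15}$$
By continuity, this also holds on $z=0$, $y>0$.

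Set $H_{\mathbf r}=\operatorname{diag}(\tau_{j-1}/\tau_j)$. Equation (15) says that the first $j$ entries of the diagonal matrix $\Omega(H_{\mathbf r})$ sum to zero. Thus $\Omega(H_{\mathbf r})=0$.

Since $B_{j-1}-B_j=2j-N-1$, the metric $H_{\mathbf r}$ has the form stated in Lemma 1, with $\deg P_j=-\nu_j-(2j-N-1)$. Multiplying (15) by $y^2$ and letting $y\to0$ gives $|z|^{2r_j}P_j/P_{j+1}=B_j$.

Finally,
$$T_1=\sum_i \frac{e^{\nu_i\sigma}}{\prod_{k\ne i}(\nu_i-\nu_k)}$$
is the function $e^{-\chi_1}$ of [Mi, §3.3], and (14) determines the other $T_j$ from $T_1$. So $H_{\mathbf r}$ is the Witten–Mikhaylov model. ∎
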